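\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{Ideal Bose and Fermi gases in anisotropic Harmonic Traps\\ to all orders in the Extended Uncertainty Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermodynamics of harmonically trapped quantum gases under the Extended Uncertainty Principle (EUP) is known to first order in the deformation parameter $\alpha$, for an isotropic trap and in the semiclassical approximation. This manuscript removes all three restrictions. We show that, in any dimension, the semiclassical density of states is exactly the ordinary one with each $\omega_i^2$ replaced by $\omega_i^2+2\alpha E/m$. From it we obtain the condensation temperature, internal energy, specific heat, equation of state and Fermi energy for every $\alpha\ge0$. The previously reported upper bound on the temperature disappears, and the specific heat jump decreases strictly to zero as $\alpha$ grows. Starting from the quantum Hamiltonian, we then prove that our condensate fraction is correct to $O(N^{-1/3})$, uniformly in $\alpha$ and in the temperature, and we derive the finite-size shift of the transition.
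\end{abstract}

\section{Introduction}

Several approaches to quantum gravity suggest that the Heisenberg algebra is deformed. A correction quadratic in the momentum leads to a minimal length and to the generalized uncertainty principle (GUP) \cite{KMM}. A correction quadratic in the position models the curvature of an (anti-)de Sitter background and leads to the extended uncertainty principle (EUP) \cite{Bolen,Mignemi}. We consider its isotropic form
\begin{equation}
[X_i,X_j]=0,\qquad [X_i,P_j]=i\hbar\left(1+\alpha X^2\right)\delta_{ij},\qquad \alpha\ge0. \label{alg}
\end{equation}
Chang et al.\ solved the isotropic oscillator for the dual GUP algebra \cite{Chang}. Quesne and Tkachuk showed that algebras such as Eq.~\eqref{alg} are equivalent to a position-dependent mass or to a curved space \cite{QT}.

In statistical physics, a deformed algebra changes the measure on phase space \cite{Fityo,Vakili}. For Boltzmann oscillators under the GUP, Fityo compared this prescription with the exact spectrum, and found that half of the heat capacity is lost at high temperature \cite{Fityo}. Trapped quantum gases under the GUP were studied in \cite{HLi,Wang,Taiba}, and a one-dimensional condensate under the EUP in \cite{Benhadjira}. Without deformation, the finite-size shift of the condensation temperature is well known \cite{GH,KvD}, and rigorous treatments of trapped gases can be found in \cite{Beau,DS}.

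The work closest to ours is that of Hamil and L\"utf\"uo\u{g}lu \cite{HL}. They expanded the semiclassical density of states of an isotropic trap to first order in $\alpha$ and derived the thermal functions of Bose and Fermi gases. Their density of states turns negative at high energy, which led them to an upper bound on the temperature. To our knowledge, no later work treats finite $\alpha$ or anisotropic traps, or bounds the error of the semiclassical approximation for these gases.

We address these questions as follows. In sec.~\ref{sec2} we obtain the density of states in closed form and use it to solve the Bose gas for all $\alpha$. In sec.~\ref{sec21} we return to the quantum Hamiltonian, prove an error bound that is independent of $\alpha$, and compute the finite-size correction. In sec.~\ref{sec3} we treat the Fermi gas, and in sec.~\ref{sec31} its degenerate limit. Sec.~\ref{conc} contains our conclusions.

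\section{Ideal Bose gas in anisotropic Harmonic Traps}\label{sec2}

We consider $N$ non-interacting particles of mass $m$, each with the Hamiltonian
\begin{equation}
H=\frac{P^2}{2m}+V(X),\qquad V(x)=\frac m2\sum_{i=1}^d\omega_i^2x_i^2,\qquad \omega_i>0. \label{ham}
\end{equation}
We write $r=|x|$ and $f=1+\alpha r^2$. The semiclassical density of states is \cite{Fityo,HL}
\begin{equation}
\rho(E)=\frac1{h^d}\int\frac{d^dx\,d^dp}{f^{\,d}}\,\delta(E-H).
\end{equation}
To evaluate it, we fix $E$ and introduce an auxiliary oscillator,
\begin{equation}
H_E=H+\alpha Er^2=\frac{p^2}{2m}+\frac m2\sum_i\Omega_i(E)^2x_i^2,\qquad \Omega_i(E)=\sqrt{\omega_i^2+\frac{2\alpha E}{m}}.
\end{equation}
On the shell $H=E$ we have $f=H_E/E$. Both $H$ and $H_E$ are positive quadratic forms on $\mathbb R^{2d}$. In polar coordinates $(x,p)=s\hat e$, the identity $\int_0^\infty\delta(E-s^2H(\hat e))\,ds/s=1/(2E)$ gives
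\begin{equation}
\rho(E)=\frac{E^d}{h^d}\int\frac{\delta(E-H)}{H_E^{\,d}}\,d^dx\,d^dp=\frac{E^{d-1}}{2h^d}\int_{S^{2d-1}}\frac{d\hat e}{H_E(\hat e)^d}.
\end{equation}
The last expression does not depend on which positive quadratic form stands inside the delta function. We may therefore put $H_E$ there, and then the weight $(E/H_E)^d$ equals one on the shell. What remains is the density of states of an ordinary oscillator, so that
\begin{equation}
\boxed{\;\rho(E)=\frac{E^{d-1}}{(d-1)!}\prod_{i=1}^d\frac1{\hbar\sqrt{\omega_i^2+2\alpha E/m}}\;} \label{dos}
\end{equation}
This function is positive at all energies. For an isotropic trap in $d=3$, its first-order expansion is Eq.~(10) of \cite{HL}. An energy-dependent frequency of a similar form occurs in a different model, the Darboux III oscillator \cite{Ballesteros}.

Eq.~\eqref{dos} also solves the more general algebra in which $i\hbar\alpha'X_iX_j$, with $\alpha'\ge0$, is added to $[X_i,P_j]$. The case $\alpha=0$ is Mignemi's algebra \cite{Mignemi}. The weight is then $1/\det\{x_i,p_j\}$, which for $d\ge2$ can be written as
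\begin{equation}
\frac1{f^{\,d-1}(f+\alpha'r^2)}=(d-1)\int_0^1\frac{(1-s)^{d-2}\,ds}{[1+(\alpha+s\alpha')r^2]^d}.
\end{equation}
Hence the density of states is $(d-1)\int_0^1(1-s)^{d-2}\rho_{\alpha+s\alpha'}(E)\,ds$, where the subscript is the value of $\alpha$ used in Eq.~\eqref{dos}. From now on we take $\alpha'=0$ and $d=3$.

Let $\bar\omega=(\omega_1\omega_2\omega_3)^{1/3}$, $\beta=1/K_BT$ and $y=\beta E$. The deformation enters only through
\begin{equation}
u_i=\frac{2\alpha K_BT}{m\omega_i^2},\qquad w(y)=\prod_{i=1}^3(1+u_iy)^{-1/2},\qquad \phi(y)=-\frac{yw'}{w}=\frac12\sum_i\frac{u_iy}{1+u_iy}.
\end{equation}
For $\alpha>0$, $\phi$ increases strictly from $0$ to $3/2$. We denote the fugacity by $z$ and set $n(y)=1/(z^{-1}e^y-\sigma)$, with $\sigma=1$ for bosons and $\sigma=-1$ for fermions. We also define
\begin{equation}
I_k(z)=\frac12\int_0^\infty y^{2+k}\,w\,n\,dy,\qquad J_k(z)=\frac12\int_0^\infty y^{2+k}\,w\,n(1+\sigma n)\,dy. \label{IJ}
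\end{equation}
The number of bosons in the thermal states is then
\begin{equation}
N_e=\left(\frac{K_BT}{\hbar\bar\omega}\right)^3I_0(z).
\end{equation}

It is instructive to compare this with perturbation theory. We have $w(y)=\langle\exp(-\frac y2\sum_iu_i\xi_i^2)\rangle$, where the $\xi_i$ are independent standard Gaussian variables. Thus $w$ is convex, and its Taylor polynomials lie alternately above and below it. In an isotropic trap the resulting series is
\begin{equation}
I_0(z)\sim\sum_{k\ge0}\frac{(3/2)_k\,(k+2)!}{2\,k!}\,g_{k+3}(z)\,(-u)^k,
\end{equation}
where $g_k$ is the Bose function and $(3/2)_k$ is the rising factorial. The series diverges for every $u>0$. Its first two terms are the result of \cite{HL}, which is therefore a lower bound on $N_e$. The maximal temperature in Eq.~(14) of \cite{HL} is the point where this lower bound vanishes, and it places no restriction on the gas.

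A useful substitute for the series follows from Jensen's inequality. For any non-negative occupation function $n$ with finite moments, let
\begin{equation}
\gamma_+=\frac{\int y^3n\,dy}{\int y^2n\,dy},\qquad \gamma_-=\left(\frac{\int y^2n\,dy}{\int y^{1/2}n\,dy}\right)^{2/3}.
\end{equation}
Since $w$ is convex, its average with the weight $y^2n$ is at least $w(\gamma_+)$. For a bound in the other direction we put $v=y^{3/2}$, so that
\[
y^{3/2}w(y)=\prod_i\left[(v^{-2/3}+u_i)^{-3/2}\right]^{1/3}.
\]
Each bracket is concave in $v$, because its derivative $(1+u_iv^{2/3})^{-5/2}$ decreases. Their geometric mean is therefore concave too. Averaging with the weight $y^{1/2}n$, for which the mean of $v$ is $\gamma_-^{3/2}$, we arrive at
\begin{equation}
w(\gamma_+)\le\frac{I_0}{I_0|_{\alpha=0}}\le w(\gamma_-). \label{jensen}
\end{equation}
Neither constant can be improved. The left side is exact to first order in the $u_i$, and by monotone convergence the right side is asymptotically exact when all $u_i\to\infty$.

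We now turn to condensation. The capacity of the thermal states is
\begin{equation}
A_0(T)=\left(\frac{K_BT}{\hbar\bar\omega}\right)^3I_0(1),\qquad \frac{d\ln A_0}{d\ln T}=3-\langle\phi\rangle_{I_0}\in\left(\tfrac32,3\right], \label{A0}
\end{equation}
where a subscript indicates an average over the integrand of that integral. Thus $A_0$ increases from $0$ to $\infty$ with $T$, and it decreases with $\alpha$. For every $N$ and $\alpha$, the equation $A_0(T_c)=N$ has exactly one solution, and $T_c$ increases strictly with $\alpha$. By Eq.~\eqref{jensen},
\begin{equation}
K_BT_c=\hbar\left[\frac{N}{\zeta(3)}\prod_{i=1}^3\Omega_i(\gamma K_BT_c)\right]^{1/3} \label{Tc}
\end{equation}
for some $\gamma$ in the range
\begin{equation}
1.025\ldots=\left(\frac{4\zeta(3)}{\sqrt\pi\,\zeta(3/2)}\right)^{2/3}\le\gamma\le\frac{3\zeta(4)}{\zeta(3)}=2.701\ldots \label{gam}
\end{equation}
Let $K_BT_c^B=\hbar\bar\omega(N/\zeta(3))^{1/3}$ be the undeformed value. In an isotropic trap, Eq.~\eqref{Tc} becomes
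\begin{equation}
\frac{T_c}{T_c^B}=\gamma\lambda_B+\sqrt{1+\gamma^2\lambda_B^2},\qquad \lambda_B=\frac{\alpha K_BT_c^B}{m\omega^2}.
\end{equation}
For small $\lambda_B$ this gives $1+2.701\lambda_B$, in agreement with \cite{HL}. For large $\lambda_B$ the growth is again linear, but with the smaller slope $2.051$. The condensate fraction below $T_c$ is $N_0/N=1-A_0(T)/N$. Integrating Eq.~\eqref{A0}, we find for every $\alpha$
\begin{equation}
1-\left(\frac T{T_c}\right)^{3/2}<\frac{N_0}N\le1-\left(\frac T{T_c}\right)^3.
\end{equation}

Next, we consider the internal energy and the heat capacity at fixed trap frequencies. The energy is $U=K_BT(K_BT/\hbar\bar\omega)^3I_1(z)$. Below $T_c$ we differentiate it at $z=1$. Above $T_c$, the condition $dN=0$ gives $d\ln z/d\ln T=-J_1/J_0$. Hence
\begin{equation}
\frac{C_V}{K_B}=\left(\frac{K_BT}{\hbar\bar\omega}\right)^3\times
\begin{cases}J_2(1),&T<T_c,\\ J_2(z)-J_1(z)^2/J_0(z),&T>T_c.\end{cases} \label{CV}
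\end{equation}
With all integrals taken at $z=1$ and $T=T_c$, the peak and the jump of the heat capacity are
\begin{equation}
\frac{C_V(T_c^-)}{NK_B}=\frac{J_2}{I_0},\qquad \frac{\Delta C_V}{NK_B}=\frac{J_1^2}{J_0I_0}.
\end{equation}
Both decrease strictly with $\alpha$ at fixed $N$. To see this, we note that increasing $\alpha$ multiplies all the $u_i$ at $T_c$ by a common factor $\nu>1$, and that $\partial w/\partial\ln\nu=-\phi w$. Therefore
\begin{equation}
\frac{\partial}{\partial\ln\nu}\ln\frac{J_1^2}{J_0I_0}=-\left(\langle\phi\rangle_{J_1}-\langle\phi\rangle_{J_0}\right)-\left(\langle\phi\rangle_{J_1}-\langle\phi\rangle_{I_0}\right).
\end{equation}
The integrand of $J_1$, divided by that of $J_0$ or $I_0$, equals $y$ or $y/(1-e^{-y})$. These ratios and $\phi$ are all increasing, so both brackets are positive by Chebyshev's integral inequality. The same argument shows that $J_2/I_0$ decreases and that $J_0/J_1$ increases.

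The strong-deformation limit follows by dominated convergence. In an isotropic trap, as $u\to\infty$,
\[
u^{3/2}I_0\to\tfrac12\Gamma(\tfrac32)\zeta(\tfrac32),\qquad u^{3/2}J_1\to\tfrac34\Gamma(\tfrac32)\zeta(\tfrac32),\qquad u^{3/2}J_2\to\tfrac54\Gamma(\tfrac52)\zeta(\tfrac52).
\]
The substitution $y\to y/u$ also gives $uJ_0\to1$. Consequently,
\begin{equation}
\frac{C_V(T_c^-)}{NK_B}\to\frac{15\,\zeta(5/2)}{4\,\zeta(3/2)}\approx1.93,\qquad \frac{\Delta C_V}{NK_B}\sim\frac{9\sqrt\pi\,\zeta(3/2)}{16\sqrt u}\to0.
\end{equation}
The undeformed values are $10.80$ and $6.58$. The jump also tends to zero in an anisotropic trap, since each integral lies between its isotropic values at the largest and the smallest $u_i$. Thus the jump is present for every finite $\alpha$, but the transition approaches the cusp of a gas in a box.

Finally, we examine the equation of state. As in \cite{HL}, $PV$ stands for $K_BT\ln\mathcal Z$, where $\mathcal Z$ is the grand partition function. An integration by parts gives
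\begin{equation}
PV=\int_0^\infty G(E)\,n(\beta E)\,dE,\qquad G(E)=\int_0^E\rho(E')\,dE'. \label{eos}
\end{equation}
For $\alpha>0$, $\rho/E^2$ decreases and $\rho/E^{1/2}$ increases. Hence $E\rho/3<G<2E\rho/3$, and
\begin{equation}
\tfrac13U<PV<\tfrac23U. \label{virial}
\end{equation}

\subsection{Quantum spectrum and finite particle number}\label{sec21}

So far we have used the semiclassical measure. We now justify it and compute the first correction. We represent Eq.~\eqref{alg} on $L^2(\mathbb R^3)$ by $P_i=-i\hbar\sqrt f\,\partial_i\sqrt f$, and we take the Friedrichs extension of $H$ from smooth functions of compact support. Its eigenvalues are $E_0<E_1\le\dots$

Let $N_0$ now be the exact mean occupation of the ground state in the grand canonical ensemble with mean particle number $N$. We define
\begin{equation}
N_e^{\max}(T)=\sum_{k\ge1}\frac1{e^{\beta(E_k-E_0)}-1},\qquad A_1(T)=\beta E_h\left(\frac{K_BT}{\hbar\bar\omega}\right)^3J_0(1),\qquad E_h=\frac\hbar2\sum_i\omega_i.
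\end{equation}
We also write $\omega=\max_i\omega_i$, $\Lambda=\omega/\min_i\omega_i$ and $[s]_+=\max(s,0)$. We shall prove the following two statements.
\begin{itemize}
\item[(a)] There is a constant $C$, depending only on $\Lambda$, such that for all $N\ge1$, $T>0$ and $\alpha\ge0$,
\begin{equation}
\left|\frac{N_0}N-\left[1-\frac{A_0(T)}N\right]_+\right|\le CN^{-1/3}. \label{resa}
\end{equation}
\item[(b)] Suppose that all $u_i\le M$ at $T=T_c$, for some fixed $M$. Then, with constants depending only on $\Lambda$ and $M$, we have for all $T>0$
\begin{equation}
\left|\frac{N_0}N-\left[1-\frac{A_0(T)+A_1(T)}N\right]_+\right|\le CN^{-1/2}. \label{resb}
\end{equation}
Moreover, as $N\to\infty$, the temperature $T_*$ defined by $N_e^{\max}(T_*)=N$ obeys
\begin{equation}
\frac{T_*}{T_c}=1-\frac{E_h}{K_BT_c}\,\frac{J_0(1)}{J_1(1)}\bigg|_{T=T_c}+O\!\left(N^{-2/3}\ln N\right). \label{shift}
\end{equation}
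\end{itemize}
At $\alpha=0$ we have $J_0/J_1=\zeta(2)/(3\zeta(3))$, which is the known shift \cite{GH,KvD}. Since $J_0/J_1$ increases with $\alpha$, the deformation enlarges the leading downward shift $T_c-T_*$.

Below, $\lesssim$, $\asymp$, $O(\cdot)$, $c$ and $C$ involve positive constants that depend only on $\Lambda$, and in the proof of (b) also on $M$. For $t>0$ we put
\begin{equation}
Z(t)=\operatorname{Tr}e^{-tH},\qquad Z_{\rm cl}(t)=\int_0^\infty\rho(E)e^{-tE}dE,\qquad \eta(t)^2=(\hbar\omega t)^2+\frac{\hbar^2\alpha t}m.
\end{equation}
The factor $1+u_iy$ lies between $(1+u_i)\min(1,y)$ and $(1+u_i)\max(1,y)$. Eq.~\eqref{dos} therefore gives
\begin{equation}
Z_{\rm cl}(t)\asymp\eta(t)^{-3},\qquad A_0(T)\asymp\eta(\beta)^{-3}. \label{size}
\end{equation}
The proof has four steps. For $\alpha=0$, the conclusions of the first two steps follow from the explicit spectrum, so in those steps we take $\alpha>0$.

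\paragraph{Step 1: the partition function.} We show that
\begin{equation}
|Z(t)-Z_{\rm cl}(t)|\lesssim\eta(t)^{-1}\qquad\text{whenever }\eta(t)\le1. \label{heat}
\end{equation}
The metric $dx^2/f^2$ is that of a three-sphere of radius $1/(2\sqrt\alpha)$, with one pole removed. Its volume element is $dv=f^{-3}d^3x$. By \cite{QT}, multiplication by $f^{3/2}$ transforms $H$ into $-\frac{\hbar^2}{2m}\Delta_S+W$, where $\Delta_S$ is the Laplacian of the sphere and
\begin{equation}
W=V+\frac{\hbar^2}{2m}\left(f\nabla^2f-|\nabla f|^2\right)=\frac{3\hbar^2\alpha}m+\tilde V,\qquad \tilde V=V+\frac{\hbar^2\alpha^2r^2}m. \label{sphere}
\end{equation}
The pole has zero capacity, and $W$ has only an inverse-square singularity there. By Hardy's inequality, the form domain is thus the Sobolev space $H^1$ of the whole sphere.

Let $\tau=\hbar^2t/2m$, so that $\alpha\tau\le\eta^2/2\le1/2$, and let $K_s(x,x')$ be the kernel of $e^{s\Delta_S}$. Its diagonal value $K_\tau$ does not depend on the point. It satisfies $K_\tau\asymp\tau^{-3/2}$ and $K_\tau=(4\pi\tau)^{-3/2}(1+O(\alpha\tau))$. The Feynman--Kac formula gives
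\begin{equation}
Z=K_\tau\int dv(x)\left\langle e^{-\frac t\tau\int_0^\tau W(b_s)ds}\right\rangle_x,\qquad\text{while}\qquad Z_{\rm cl}=(4\pi\tau)^{-3/2}\int e^{-tV}dv.
\end{equation}
Here $b_s$ is a Brownian loop based at $x$, and its density at time $s$ is
\[
p_s(x,x')=K_s(x,x')K_{\tau-s}(x,x')/K_\tau.
\]
We apply Jensen's inequality in two ways, a classical technique in flat space \cite{Simon}. Applied to the average over $s$, together with the symmetry of $p_s$ and $W\ge V$, it gives
\[
Z\le K_\tau\int e^{-tV}dv=Z_{\rm cl}\left(1+O(\eta^2)\right).
\]

For the lower bound we need the estimate
\begin{equation}
\langle\tilde V(b_s)\rangle_x\le\tilde V(x)+Cm\tilde\omega^2\tau f(x)^2,\qquad \tilde\omega^2=\omega^2+2\hbar^2\alpha^2/m^2. \label{loop}
\end{equation}
By scaling, it suffices to take $\alpha=1$ and to prove $\langle q(b_s)\rangle_x\le q(x)+C\tau f^2$ for $q=\sum_ic_ix_i^2$ with $0\le c_i\le1$. The distance $\delta_x$ from $x$ to the pole satisfies $\sin\delta_x=f^{-1/2}$, so $f\asymp\delta_x^{-2}$ and $q\lesssim\delta_x^{-2}$. The Christoffel symbols are $O(r/f)$. Hence the covariant Hessian of $q$ has bounded components, and its norm is $O(f^2)=O(\delta_x^{-4})$.

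Let $\ell$ be the distance from $x$ to $x'$. We use the Li--Yau bound $K_s\le Cs^{-3/2}e^{-\ell^2/5s}$, valid on this sphere for $s\le1$ \cite{LY}. It implies
\[
p_s\le C\theta^{-3/2}e^{-\ell^2/5\theta},\qquad \theta=s(\tau-s)/\tau\le\tau.
\]
We split the average of $q$ into two regions.
\begin{itemize}
\item For $\ell\le\delta_x/2$, we expand $q$ along geodesics from $x$. The linear term integrates to zero, because $p_s$ depends only on $\ell$. This region contributes at most $q(x)+C\theta\delta_x^{-4}$.
\item For $\ell>\delta_x/2$, the contribution is at most
\[
Ce^{-\delta_x^2/40\theta}\int\delta_{x'}^{-2}\,\theta^{-3/2}e^{-\ell^2/10\theta}\,dv(x').
\]
Splitting the integral at $\delta_{x'}=\sqrt\theta$ shows that it is $O(1/\theta)$. This region thus contributes $O(\theta^{-1}e^{-\delta_x^2/40\theta})=O(\theta\delta_x^{-4})$.
\end{itemize}
This proves Eq.~\eqref{loop}.

We now apply Jensen's inequality to the average over loops, and use $e^{-s}\ge1-s$ and $e^{-t\tilde V}\ge e^{-tV}(1-\eta^2f)$. With $B=m\tilde\omega^2t$, we get
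\begin{equation}
Z\ge\left(1+O(\eta^2)\right)\left[Z_{\rm cl}-C\tau^{-3/2}\left(\eta^2\int\frac{e^{-tV}}{f^2}\,d^3x+\tau B\int\frac{e^{-t\tilde V}}{f}\,d^3x\right)\right].
\end{equation}
In the first integral we drop either $f^{-2}$ or the exponential, which shows that it is $\lesssim(m\omega^2t+\alpha)^{-3/2}$. In the second we use either $f\ge1$ or $f\ge\alpha r^2$, which shows that it is $\lesssim B^{-1/2}(B+\alpha)^{-1}$. Since $\tau(B+\alpha)\ge\tau(m\omega^2t+\alpha)=\eta^2/2$, both error terms are $O(1/\eta)$. Together with the upper bound and Eq.~\eqref{size}, this gives Eq.~\eqref{heat}.

\paragraph{Step 2: the lowest levels.} We show that
\begin{equation}
|E_0-E_h|\lesssim\frac{\hbar^2\alpha}m,\qquad E_1-E_0\gtrsim\hbar\omega+\frac{\hbar^2\alpha}m. \label{gap}
\end{equation}
Let $\kappa=\hbar\alpha/m\omega$. In the original representation, an integration by parts gives
\begin{equation}
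\langle\chi,H\chi\rangle=\int\left[\frac{\hbar^2}{2m}\left(f^2|\nabla\chi|^2-(3\alpha+4\alpha^2r^2)|\chi|^2\right)+V|\chi|^2\right]d^3x.
\end{equation}
Since $f\ge1$, $H+\frac32\hbar\omega\kappa$ is bounded below by an ordinary oscillator with squared frequencies $\omega_i^2-4\kappa^2\omega^2$. For small $\kappa$, the min-max principle then yields
\[
E_0\ge E_h-C\hbar\omega\kappa,\qquad E_1\ge E_h+\hbar\omega/\Lambda-C\hbar\omega\kappa.
\]
The undeformed Gaussian, used as a trial state, gives $E_0\le E_h+C\hbar\omega\kappa$. Thus Eq.~\eqref{gap} holds for $\kappa\le\kappa_0$, where $\kappa_0>0$ depends only on $\Lambda$.

For $\kappa\ge\kappa_0$ we use Eq.~\eqref{sphere} and rescale to $\alpha=1$. In units of $\hbar^2\alpha/m$, the Hamiltonian becomes $-\frac12\Delta_S+3+\sum_ic_ix_i^2$, with $1\le c_i\le1+1/(2\kappa_0^2)$. By min-max, its eigenvalues are continuous on this compact set of coefficients. Its ground state is simple, because the heat semigroup is positivity improving. Hence the lowest eigenvalue is bounded above and the gap is bounded below. As $\hbar\omega\le\hbar^2\alpha/(m\kappa_0)$, Eq.~\eqref{gap} follows.

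\paragraph{Step 3: the capacity of the thermal states.} Let $D(t)=e^{tE_0}Z(t)-1=\sum_{k\ge1}e^{-t(E_k-E_0)}$. Expanding the Bose factors in geometric series, we have
\begin{equation}
N_e^{\max}=\sum_{j\ge1}D(j\beta),\qquad A_0=\sum_{j\ge1}Z_{\rm cl}(j\beta),\qquad A_1=\beta E_h\sum_{j\ge1}jZ_{\rm cl}(j\beta).
\end{equation}
We define $t_1$ by $\eta(t_1)=1$, so that $t_1(\hbar\omega+\hbar^2\alpha/m)\ge1$. Steps 1 and 2 give
\begin{equation}
D(t)=(1+tE_h)Z_{\rm cl}(t)+O\!\left(\eta(t)^{-1}\right)\quad(t\le t_1),\qquad D(t)\lesssim e^{-ct/t_1}\quad(t\ge t_1).
\end{equation}
We now write $\eta=\eta(\beta)$, $\eta_j=\eta(j\beta)$, $a=\beta\hbar\omega$ and $L=t_1/\beta$. From $\eta_j^2\ge\frac12(j^2a^2+j\eta^2)$ we obtain, at any temperature,
\begin{equation}
A_1\lesssim\sum_j\frac{ja}{\eta_j^3}\lesssim\int_0^\infty\frac{a\,ds}{s^{1/2}(sa^2+\eta^2)^{3/2}}=\frac2{\eta^2}. \label{A1}
\end{equation}
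Suppose that $\eta\le1$, that is, $L\ge1$. Since $\eta(t)^2/t$ increases, we have $\eta_j^2\ge j\eta^2$ and $L\le\eta^{-2}$, and also $\eta_j^2\ge j/L$ for $j>L$. Splitting the sums at $j=L$ gives
\begin{align}
|N_e^{\max}-A_0-A_1|&\lesssim\sum_{j\le L}\frac1{\eta_j}+L+\sum_{j>L}\frac{ja}{\eta_j^3}\lesssim\eta^{-2}, \label{rem}\\
Q\equiv\sum_jjD(j\beta)&\lesssim\sum_{j\le L}\frac j{\eta_j^3}+L^2\lesssim\eta^{-4}.
\end{align}
If the $u_i$ are at most $2M$, then $a\asymp\eta$, $\eta_j\asymp j\eta$ and $L\asymp1/\eta$. The same sums then give the stronger bounds
\begin{equation}
|N_e^{\max}-A_0-A_1|\lesssim\frac{1+\ln(1/\eta)}\eta,\qquad Q\lesssim\eta^{-3}. \label{rem2}
\end{equation}

\paragraph{Step 4: the condensate.} With $\mu$ the chemical potential, let $\epsilon=\beta(E_0-\mu)=\ln(1+1/N_0)\le1/N_0$. Then $N-N_0=\sum_je^{-j\epsilon}D(j\beta)$ lies between $N_e^{\max}-Q/N_0$ and $N_e^{\max}$. The difference $N_0-[N-N_e^{\max}]_+$ is therefore non-negative and at most $\min(N_0,Q/N_0)$, so that
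\begin{equation}
0\le N_0-[N-N_e^{\max}]_+\le\sqrt Q. \label{round}
\end{equation}
We distinguish three cases.
\begin{itemize}
\item If $T\le T_c$ and $\eta\le1$, Eq.~\eqref{size} gives $\eta^{-1}\lesssim N^{1/3}$. Eqs.~\eqref{resa} and \eqref{resb} then follow from Eqs.~\eqref{A1}--\eqref{round}.
\item If $T\le T_c$ and $\eta>1$, then $N_e^{\max}$, $A_0$ and $A_1$ are all $O(1)$, and both estimates hold.
\item If $T>T_c$, the brackets in Eqs.~\eqref{resa} and \eqref{resb} vanish, as they do at $T_c$. At fixed $N_0$ every excited occupation grows with $T$, so at fixed $N$ the number $N_0$ decreases with $T$. The estimates at $T_c$ therefore remain valid.
\end{itemize}
It remains to locate $T_*$. On $T_c/2\le T\le2T_c$, Eq.~\eqref{rem2} gives $N_e^{\max}=A_0+A_1+O(N^{1/3}\ln N)$, with $A_1=O(N^{2/3})$. Differentiating the integrals gives
\[
TA_0'=(K_BT/\hbar\bar\omega)^3J_1(1)\asymp N,\qquad T^2A_0''=O(N),\qquad TA_1'=O(N^{2/3}).
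\]
As $N_e^{\max}$ is increasing, $T_*/T_c=1+O(N^{-1/3})$. A Taylor expansion about $T_c$ then yields Eq.~\eqref{shift}, which completes the proof.

\section{Ideal Fermi gas in anisotropic Harmonic Traps}\label{sec3}

For fermions with spin degeneracy $g$, we use Eq.~\eqref{IJ} with $\sigma=-1$ and $0<z<\infty$. The derivations of sec.~\ref{sec2} give
\begin{equation}
N=g\left(\frac{K_BT}{\hbar\bar\omega}\right)^3I_0,\qquad \frac U{NK_BT}=\frac{I_1}{I_0},\qquad \frac{C_V}{NK_B}=\frac{J_2-J_1^2/J_0}{I_0}.
\end{equation}
Eq.~\eqref{eos}, multiplied by $g$, and Eqs.~\eqref{jensen} and \eqref{virial} remain valid.

The replacement of sums by integrals is justified here too. At fixed $\alpha$, $\omega_i$ and $t$, Eq.~\eqref{heat} shows that $\hbar^3Z(t)$ tends to the $\hbar$-independent quantity $\hbar^3Z_{\rm cl}(t)$ as $\hbar\to0$. By the continuity theorem for Laplace transforms \cite{Feller},
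\[
\hbar^3\sum_kF(E_k)\to\hbar^3\int F\rho\,dE
\]
for every bounded, piecewise continuous and exponentially decaying function $F$. This covers all the Fermi sums, including those at $T=0$. The limit corresponds to $N\to\infty$ at fixed $u_i$ and $z$.

In the classical limit $z\to0$, both statistics give $PV=NK_BT$ for every $\alpha$, and averages are taken with the weight $y^2we^{-y}$. An integration by parts gives $\langle yF\rangle=\langle(3-\phi)F+yF'\rangle$. Choosing $F=1$ and $F=y$, we obtain
\begin{equation}
\frac U{NK_BT}=3-\langle\phi\rangle,\qquad \frac{C_V}{NK_B}=3-\langle\phi\rangle-\left(\langle y\phi\rangle-\langle y\rangle\langle\phi\rangle\right).
\end{equation}
For $\alpha>0$ the heat capacity is less than $3NK_B$, because $\phi$ increases. It exceeds $\frac32NK_B$, because the kinetic energy alone contributes that amount and is statistically independent of $V$. As $T\to\infty$ it tends to $\frac32NK_B$, which is the EUP counterpart of Fityo's result \cite{Fityo}. The first-order expression $3NK_B(1-6\alpha K_BT/m\omega^2)$ of \cite{HL} is recovered at small $u$.

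\subsection{Degenerate Fermi gas}\label{sec31}

At $T=0$ the Fermi energy solves $N=gG(E_F)$. We apply Eq.~\eqref{jensen} with $y=E/E_F$, $u_i=2\alpha E_F/m\omega_i^2$, and $n$ equal to one on $[0,1]$ and zero elsewhere. For any trap and any $\alpha$, this gives
\begin{equation}
E_F=\hbar\left[\frac{6N}g\prod_{i=1}^3\Omega_i(\gamma E_F)\right]^{1/3},\qquad 2^{-2/3}\le\gamma\le\frac34.
\end{equation}

In an isotropic trap the integrals are elementary. With $R=\sqrt{1+2\alpha E/m\omega^2}$ and $\kappa=\hbar\alpha/m\omega$, we have $\rho\,dE=(R^2-1)^2dR/(8\kappa^3R^2)$, and hence
\begin{equation}
G=\frac{(R-1)^3(R+3)}{24\kappa^3R},\qquad \int_0^EE'\rho\,dE'=\frac{m\omega^2}{2\alpha}\,\frac{(R-1)^4(R^2+4R+5)}{40\kappa^3R}. \label{G}
\end{equation}
This can be checked against the exact spectrum of \cite{Chang}. After position and momentum are exchanged, that spectrum reads
\[
R=\kappa\left(2n_r+l+\tfrac32\right)+\sqrt{1+\kappa^2\left[l(l+1)+\tfrac94\right]},\qquad n_r,l=0,1,2,\dots
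\]
Counting the levels with multiplicity $2l+1$ at small $\kappa$, with $s=\kappa l$, gives
\[
\kappa^{-3}\int_0^{(R^2-1)/2R}s\left(R-s-\sqrt{1+s^2}\right)ds,
\]
which equals $G$ in Eq.~\eqref{G}.

Let $E_{F0}=\hbar\omega(6N/g)^{1/3}$ and $\lambda_F=\alpha E_{F0}/m\omega^2$. The value of $R$ at the Fermi level is the unique root $R>1$ of
\begin{equation}
(R-1)^3(R+3)=4\lambda_F^3R.
\end{equation}
The Fermi energy and the ground state energy per particle are then
\begin{equation}
E_F=\frac{m\omega^2}{2\alpha}(R^2-1),\qquad \frac{U_0}N=\frac35E_F\,\frac{R^2+4R+5}{(R+1)(R+3)}.
\end{equation}
For $K_BT\ll E_F$, the Sommerfeld formula $C_V\simeq\frac{\pi^2}3g\rho(E_F)K_B^2T$ gives
\begin{equation}
\frac{C_V}{NK_B}\simeq\pi^2\,\frac{K_BT}{E_F}\,\frac{(R+1)^3}{2R^2(R+3)}.
\end{equation}
As $\alpha$ goes from $0$ to $\infty$, $U_0/(NE_F)$ passes from $3/4$ to $3/5$, and the coefficient of $K_BT/E_F$ from $\pi^2$ to $\pi^2/2$. To first order in $\alpha$ we find
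\begin{equation}
\frac{E_F}{E_{F0}}=1+\frac34\lambda_F,\qquad \frac{U_0}N=\frac34E_{F0}\left(1+\frac35\lambda_F\right),\qquad \frac{C_V}{NK_B}=\pi^2\frac{K_BT}{E_{F0}}\left(1-\frac32\lambda_F\right).
\end{equation}
These expressions correct Eqs.~(58), (61) and (67) of \cite{HL}. The first two of those contain $E_{F0}^3$ where dimensions require $E_{F0}$, and the third has the prefactor $3\pi^2$ even at $\alpha=0$.

\section{Conclusion}\label{conc}

We have solved the harmonically trapped ideal Bose and Fermi gases under the EUP for every $\alpha\ge0$ and for arbitrary trap frequencies. The whole semiclassical effect of the deformation is the substitution $\omega_i^2\to\omega_i^2+2\alpha E/m$ in the density of states. The Bose gas has no maximal temperature. Its condensation temperature increases with $\alpha$ between two sharp bounds, and its specific heat jump decreases strictly to zero. For the degenerate Fermi gas we found analogous bounds on the Fermi energy, and closed forms in the isotropic case.

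We also derived the condensate fraction from the quantum Hamiltonian, with an error that is uniform in $\alpha$, and obtained the finite-size shift of the transition. That shift is of relative order $N^{-1/3}$ and has the opposite sign to the EUP shift. It is the larger of the two when $\lambda_B\ll N^{-1/3}$, so it must be included in any comparison with experiment.

Our results concern non-interacting particles, and the quantum estimates cover $d=3$ and $\alpha'=0$. We do not claim a new experimental bound on $\alpha$. Astrophysical tests of EUP-modified metrics already point to very large length scales \cite{Okcu}. Strong deformation is therefore mainly relevant to the equivalent systems with a position-dependent mass or a curved geometry.

\end{document}
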